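# Spatial Heterogeneity Confines Nonlinear Turing Patterns for All Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of reaction-cross-diffusion systems with slowly varying coefficients, patterns stay in the region where the local Turing conditions hold, even after they saturate and begin to move. The existing explanation is a linear WKB analysis. We prove the nonlinear statement for quasilinear systems with any number of species on an interval, assuming that the bifurcation at the edge of the region is supercritical. With $\varepsilon$ the diffusion scale and $\lambda(x)$ the local growth rate, the deviation from the background is at most $C(\lambda_+(x)^{1/2}+\varepsilon^{1/3}+t^{-1/2})$ for all time. This holds for all small data when $\max\lambda$ is below a threshold independent of $\varepsilon$. It holds for bounded solutions at any distance from onset under a Liouville condition. At the edge of the region the optimal envelope is the Hastings–McLeod solution of Painlevé II. For the logistic Keller–Segel model with equal diffusivities we verify every hypothesis, with no restriction on the size of the data or of the growth rate, and we prove time-averaged confinement in any spatial dimension.

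## 1. Introduction

Turing's mechanism [1] usually acts in a tissue or habitat that already has spatial structure. One then needs to separate variation inherited from this background from variation created by an instability. Krause, Klika, Woolley and Gaffney [2] addressed this question for two-species reaction-diffusion systems with slowly varying kinetics. Gaffney, Krause, Maini and Wang [3] extended the analysis to nonlinear cross-diffusion. Their main theorem constructs leading-order WKB modes of the linearized equation, subject to a wave selection constraint. These modes grow only in the set $\mathcal T_0$ where the classical Turing inequalities hold pointwise. The simulations in [3] show more than this: saturated patterns, including moving spikes, remain close to $\mathcal T_0$ over very long times.

Later work has refined the linear picture. Kováč and Klika [4] studied the validity of the WKB approximation. For heterogeneous Swift–Hohenberg equations, the linear turning-point layer was resolved in [5] and studied further in [6]. The simulations in [5] also indicate that the linear prediction is right for supercritical bifurcations and wrong for subcritical ones. Formal weakly nonlinear theories for slowly varying media go back to work on convection [7, 8], where Painlevé II appears at the transition; see [9] for morphogen gradients. Particular fronts with a Painlevé layer have been constructed rigorously for scalar equations [10].

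For homogeneous media, the Ginzburg–Landau equation is known to attract small solutions and to control them for all time [11, 12, 13]. Finite-time approximation theorems for quasilinear systems are recent [14, 15]. To our knowledge, none of these results shows that solutions of a nonlinear heterogeneous system are confined to $\mathcal T_0$. In that problem the distance from onset is fixed as $\varepsilon\to0$, so the pattern has amplitude of order one and contains of order $1/\varepsilon$ wavelengths.

Here we prove confinement, with optimal rates and no wave selection constraint. We do not approximate the pattern over long times. Instead we suppose that the desired bound fails, rescale at the worst point, and obtain a solution of a Ginzburg–Landau equation that violates the maximum principle. Deriving universal bounds from Liouville theorems in this way follows Poláčik, Quittner and Souplet [16]. The splitting into critical and damped modes follows Eckhaus and Schneider [11, 12].

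Section 2 formulates the model and states the results. Section 3 derives the limit equation and bounds its solutions. Section 4 proves the general theorems, Section 5 treats chemotaxis, and Section 6 discusses what remains open.

## 2. Model Formulation & Conditions for Confinement

We consider, for $\mathbf u\in\mathbb R^n$ and $0<\varepsilon\le1$,

$$
\mathbf u_t=\varepsilon^2\partial_x\big(D(\mathbf u,\theta(x))\,\mathbf u_x\big)+\mathbf f(\mathbf u,\theta(x)),\quad x\in[0,1],\qquad \mathbf u_x=0\ \text{ at } x=0,1. \tag{1}
$$

The parameters $\theta$ range over a compact set $\Theta\subset\mathbb R^m$. The functions $D$ and $\mathbf f$, and an equilibrium $\mathbf u^*(\theta)$ with $\mathbf f(\mathbf u^*(\theta),\theta)=0$, are smooth for $\mathbf u\in\mathbb R^n$ and $\theta$ near $\Theta$. We call a matrix *parabolic* if its eigenvalues have positive real parts, and we assume that $D_*(\theta)=D(\mathbf u^*(\theta),\theta)$ is parabolic.

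A *medium* is a $C^3$ path $\theta:[0,1]\to\Theta$ whose first three derivatives are bounded by a fixed constant. As in [3], we require the background $\bar{\mathbf u}(x)=\mathbf u^*(\theta(x))$ to satisfy the boundary conditions. The model of [3] is the case $n=2$, $\theta(x)=x$. Unless stated otherwise, the positive constants $C,c$ do not depend on $\varepsilon$, the medium or the solution. We write $\langle z\rangle=(1+z^2)^{1/2}$.

Set $y=x/\varepsilon$ and $w=\mathbf u-\bar{\mathbf u}$, and extend to $y\in\mathbb R$ by even reflections. Then

$$
w_t=\partial_y\big(D(\bar{\mathbf u}+w,\theta)(w_y+\varepsilon\bar{\mathbf u}_x)\big)+\mathbf f(\bar{\mathbf u}+w,\theta). \tag{2}
$$

We also allow $\varepsilon=0$, which means that $\theta$ is constant and $y\in\mathbb R$. We call this the *frozen system*. Initial data $w_0$ belong to the Hölder space $C^{5/2}(\mathbb R)$ in the variable $y$, and $\|w_0\|$ denotes the norm in that space.

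**Definition 2.1.** Let $R>0$, and let $\mathcal K\subset\mathbb R^n\times\Theta$ be a compact set on which $D$ is parabolic. The *class* $\mathcal S(R,\mathcal K)$ consists of all classical solutions of (2), for any medium, any $\varepsilon\in[0,1]$ and any time interval, such that

$$
(\mathbf u,\theta)\in\mathcal K,\qquad |w|+|w_y|+|w_{yy}|+|w_t|\le R .
$$

Let $P_\rho(y,t)$ be the part of $[y-\rho,y+\rho]\times[t-\rho^2,t]$ in the domain of $w$. Let $[w](y,t)$ be the norm of $w$ in $C^{5/2,\,5/4}(P_1(y,t))$. Within a class, (2) is a linear parabolic system for $w$, with uniformly Hölder coefficients and a source of size $\varepsilon^2$. The local Schauder estimates for such systems with Neumann conditions [17] give

$$
[w](y,t)\le C\Big(\sup_{P_2(y,t)}|w|+\varepsilon^2+\|w_0\|\,\mathbf 1_{\{t\le4\}}\Big). \tag{3}
$$

Thus a class is compact under translation and local $C^{2,1}$ convergence, away from the initial time or when $\|w_0\|$ is bounded. The same linear form shows that a frozen solution which vanishes at one time vanishes afterwards.

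### 2.1. Spatially Homogeneous Criteria

Let $J(\theta)=\mathbf f_{\mathbf u}(\mathbf u^*(\theta),\theta)$, and define

$$
M(k,\theta)=J(\theta)-k^2D_*(\theta),\qquad \lambda(\theta)=\max_{k\ge0}\ \max\operatorname{Re}\operatorname{spec}M(k,\theta).
$$

The frozen system has the expansion

$$
w_t=Lw+N_2(w,w)+N_3(w,w,w)+\dots,\qquad L=D_*\partial_y^2+J,
$$

with symmetric multilinear $N_i$. In particular, $N_2(w,w)=\frac12\mathbf f_{\mathbf{uu}}[w,w]+\partial_y(D_{\mathbf u}[w]w_y)$.

We assume throughout that **every $\theta\in\Theta$ with $\lambda(\theta)=0$ is a supercritical Turing point**, in the following sense.

**(H1)** For $k\ge0$, the only eigenvalue of $M(k,\theta)$ on the imaginary axis is a simple zero eigenvalue at a single $k_c>0$. Its branch $\nu(k)$ has $\kappa=-\frac12\nu''(k_c)>0$.

**(H2)** The Landau coefficient $\gamma$ is positive.

To define $\gamma$, let $p,\ell$ be real right and left null vectors of $M(k_c,\theta)$ with $|p|=1$ and $\ell^Tp=1$. Put $w_1=p\cos k_cy$, and let $w_2$ be the solution of $Lw_2=-N_2(w_1,w_1)$ with wavenumbers $0$ and $2k_c$. Then

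$$
-\gamma=\ell^T\big(\text{coefficient of }\cos k_cy\text{ in }2N_2(w_1,w_2)+N_3(w_1,w_1,w_1)\big). \tag{4}
$$

Near a Turing point, $\lambda$, the maximizing wavenumber $k_c$, and $\kappa,p,\ell,\gamma$ extend smoothly in $\theta$. By compactness there is therefore $\lambda_1>0$ such that

$$
\lambda_+(\theta')\le\lambda_+(\theta)+C|\theta'-\theta|\quad\text{for }\theta,\theta'\in\Theta\text{ with }\lambda(\theta)\le\lambda_1, \tag{5}
$$

where $\lambda_+=\max(\lambda,0)$.

In the setting of [3], where $n=2$ and $\operatorname{tr}J<0<\det J$, hypothesis (H1) is automatic. Indeed $\operatorname{tr}M<0$, and with $B_0=D_*^{-1}J$ we have $\det M=(k^4-k^2\operatorname{tr}B_0+\det B_0)\det D_*$. Hence $\lambda>0$ exactly when $\operatorname{tr}B_0>0$ and $(\operatorname{tr}B_0)^2>4\det B_0$, which are the conditions in [3]. When $\lambda=0$, we get $k_c^2=\frac12\operatorname{tr}B_0$ and $\kappa=4k_c^2\det D_*/|\operatorname{tr}M(k_c)|$.

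**Definition 2.2.** A solution is *ancient* if it is defined for all $t\le0$. A class has the *Liouville property* if, whenever $\lambda(\theta)\le0$, its only ancient solution of the frozen system is $w=0$.

### 2.2. Spatially Heterogeneous Criteria

Write $\lambda(x)=\lambda(\theta(x))$ and $\mathcal T_0=\{x:\lambda(x)>0\}$. A *simple edge* is a point $x_0\in(0,1)$ with $\lambda(x_0)=0$ and $s=\lambda'(x_0)\neq0$.

Hastings and McLeod [18] proved that $q''=zq+2q^3$ has a positive solution with $q\sim\operatorname{Ai}(z)$ as $z\to+\infty$ and $q\sim(-z/2)^{1/2}$ as $z\to-\infty$. At a simple edge, set

$$
Q(X)=|\beta|\,(2\kappa/\gamma)^{1/2}\,q(-\beta X),\qquad \beta=(s/\kappa)^{1/3}\in\mathbb R .
$$

Then $\kappa Q''+sXQ-\gamma Q^3=0$.

**Theorem 2.3 (Confinement).** *Let $\mathcal S$ be a class with the Liouville property. Solutions of (1) in $\mathcal S$ satisfy the following.*

*(i) For all $x\in[0,1]$, and all $t\ge0$ for which the solution is defined,*

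$$
|\mathbf u(x,t)-\bar{\mathbf u}(x)|\le C\Big(\lambda_+(x)^{1/2}+\varepsilon^{1/3}+\min\{\|w_0\|,\,t^{-1/2}\}\Big). \tag{6}
$$

*(ii) For each $\rho>0$, we have $|\mathbf u-\bar{\mathbf u}|\le C_\rho\,\varepsilon^2$ wherever $\lambda(x)\le-\rho$ and $t\ge\varepsilon^{-2/3}$.*

*(iii) Fix a medium with a simple edge $x_0$. For any sequence of solutions and times with $\varepsilon\to0$ and $\varepsilon^{2/3}t\to\infty$,*

$$
\limsup\ \varepsilon^{-1/3}\,|\mathbf u-\bar{\mathbf u}|(x_0+\varepsilon^{2/3}X,\,t)\le Q(X),
$$

*locally uniformly in $X$.*

*(iv) Along any sequence with $0<\lambda(x)\to0$, $\varepsilon^{2/3}/\lambda(x)\to0$ and $t\lambda(x)\to\infty$, we have $|\mathbf u-\bar{\mathbf u}|\le(1+o(1))(\lambda(x)/\gamma(x))^{1/2}$.*

The next theorem shows that, for small data and moderate growth rates, nothing is needed beyond (H1) and (H2).

**Theorem 2.4 (Small data).** *There are $\delta>0$ and a class $\mathcal S_*$ with the Liouville property such that the following holds. If $\max_x\lambda(x)\le\delta$, $\varepsilon\le\delta$ and $\|w_0\|\le\delta$, then the solution of (1) exists for all time and belongs to $\mathcal S_*$.*

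Since $\delta$ is independent of $\varepsilon$, this covers a fixed medium with a fixed Turing region as $\varepsilon\to0$. Neither the region nor the envelope can be reduced.

**Theorem 2.5 (Optimality).** *Fix a medium. Suppose that, for small $\varepsilon$ and small $\|w_0\|$, all solutions are global and lie in one class with the Liouville property.*

*(i) For each $x_0\in\mathcal T_0\cap(0,1)$ there is $c>0$ with the following property. For every small $\delta>0$ there are data with $\|w_0\|\le C\delta$ such that*

$$
\liminf_{\varepsilon\to0}|\mathbf u-\bar{\mathbf u}|(x_0,t_\delta)\ge c,\qquad t_\delta=\lambda(x_0)^{-1}\log(2c/\delta).
$$

*(ii) Let $x_0$ be a simple edge, and put $X=(x-x_0)/\varepsilon^{2/3}$ and $W=p\cos(k_c(x-x_0)/\varepsilon)$. Take $w_0=\varepsilon^{1/3}A_0(X)W$, where $A_0\in C_c^\infty(\mathbb R)$ is nonnegative and not identically zero. Then, for every $R>0$,*

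$$
\lim_{T\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{|X|\le R}\big|\varepsilon^{-1/3}(\mathbf u-\bar{\mathbf u})(x,\varepsilon^{-2/3}T)-Q(X)W\big|=0 .
$$

Supercriticality cannot be dropped. Suppose that $\gamma<0$ at a Turing point and that a parameter takes $\lambda$ transversally through zero. Bifurcation from a simple eigenvalue then gives even steady states of period $2\pi/k_c$ with $\lambda<0$. These solve (1) in a constant medium for $\varepsilon=k_c/(j\pi)$, with amplitude independent of the integer $j$. So (6) fails.

Finally we remove all smallness assumptions for the chemotaxis model simulated in [3],

$$
u_t=\varepsilon^2\big(u_x-\chi(x)uv_x\big)_x+u\big(1-u/K(x)\big),\qquad v_t=\varepsilon^2v_{xx}+h(x)u-v. \tag{7}
$$

Here $\theta=(\chi,h,K)$ is a medium with positive components, and $\bar{\mathbf u}=(K,hK)$.

**Theorem 2.6 (Chemotaxis).** *For (7), hypotheses (H1) and (H2) hold, and $\lambda=\frac14\chi hK-1$. Every solution with $u(\cdot,0)>0$ is global. There is a single class with the Liouville property which contains every such solution after a finite time, and which contains from $t=0$ every solution with $\|w_0\|\le\frac12\min K$. Hence Theorems 2.3 and 2.5 apply. In particular, for every $\varepsilon\in(0,1]$ and every such solution,*

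$$
\limsup_{t\to\infty}\big(|u-K|+|v-hK|\big)\le C\big((\chi hK-4)_+^{1/2}+\varepsilon^{1/3}\big)
$$

*uniformly in $x$, with $C$ independent of $\varepsilon$ and of the data.*

## 3. Asymptotic Solutions of the Nonlinear System

We first identify the limit of any sequence of solutions whose amplitude is locally small. We then bound the solutions of the limit equation.

### 3.1. Ginzburg–Landau Asymptotics

**Proposition 1.** *Let $w_j$ be solutions in a fixed class. Suppose that, after translating $y$ and $t$, they are defined for $0\le t\le\tau_j\eta_j^{-2}$, where $\eta_j\to0$ and $\tau_j$ is bounded. Let $\theta_j(y)$ denote their parameters, and put $\lambda_j=\lambda(\theta_j(0))$, $X=\eta_jy$ and $T=\eta_j^2t$. Assume that*

$$
\varepsilon_j\le C\eta_j^3,\qquad \lambda_j\le C\eta_j^2,\qquad [w_j](y,t)\le C\eta_j\langle X\rangle^{1/2}. \tag{8}
$$

*Then the following hold along a subsequence, where in (b)–(d) we take $\tau_j=\tau>0$.*

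*(a) $|w_j(0,t)|\le C\sup_y|w_j(y,0)|+C\eta_j(T+\eta_j)$.*

*(b) If $\lambda_j/\eta_j^2\to-\infty$, then $w_j/\eta_j\to0$ locally uniformly for $(X,T)\in\mathbb R\times(0,\tau]$.*

*(c) If $\lambda_j/\eta_j^2$ is bounded, then $\theta_j(0)$ converges to a Turing point, and $\eta_j^{-2}\lambda(\theta_j(X/\eta_j))$ converges locally uniformly to a Lipschitz function $r(X)$. With $k_j=k_c(\theta_j(0))$,*

$$
\eta_j^{-1}w_j-\operatorname{Re}\big(A(X,T)e^{ik_jy}\big)\,p\to0 \tag{9}
$$

*locally uniformly on $\mathbb R\times(0,\tau]$, where $A$ is a classical solution of*

$$
A_T=\kappa A_{XX}+r(X)A-\gamma|A|^2A. \tag{10}
$$

*Here $p,\kappa,\gamma$ are evaluated at the limit point.*

*(d) Suppose in (c) that $\eta_j^{-1}w_j(y,0)-A_0(X)\,p\cos k_jy\to0$ locally uniformly in $X$, with $A_0\in C_c^\infty$ real. Then $A$ is continuous up to $T=0$ and $A(\cdot,0)=A_0$.*

*Proof.* We may assume that $\theta_j(0)\to\theta_\infty$, and then $\lambda(\theta_\infty)\le0$. We drop the index from $w$ and $\eta$, and freeze $L,N_2,N_3$ at $\theta_j(0)$. We write $O_*(a)$ for a function bounded by $Ca\langle X\rangle^N$, with $C$ and $N$ independent of $j$.

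*Step 1: expansion.* We have $|\theta_j(y)-\theta_j(0)|\le C\varepsilon_j|y|\le C\eta^2|X|$. The terms in (2) that contain $\varepsilon$ explicitly, or that arise from differentiating $\theta_j$, are $O(\varepsilon_j|w_y|+\varepsilon_j^2)$. Taylor's theorem and (8) therefore give

$$
\mathcal N:=w_t-Lw=N_2(w,w)+N_3(w,w,w)+\mathcal Vw+O_*(\eta^4), \tag{11}
$$

where

$$
\mathcal Vw=\big(D_*(\theta_j(y))-D_*(\theta_j(0))\big)w_{yy}+\big(J(\theta_j(y))-J(\theta_j(0))\big)w=O_*(\eta^3).
$$

In particular $\mathcal N=O_*(\eta^2)$.

*Step 2: splitting of modes.* Suppose first that $\lambda(\theta_\infty)=0$, and let $k_\infty=k_c(\theta_\infty)$. Choose $\rho\in(0,k_\infty/4)$ so that, for $|k-k_\infty|\le2\rho$ and large $j$, the critical eigenvalue of $M(k,\theta_j(0))$ is simple and real, with

$$
\nu_j(k)\le\lambda_j-c(k-k_j)^2 .
$$

Let $p_j(k),\ell_j(k)$ be its normalized eigenvectors. Take a smooth cutoff $\varphi$, supported in $|k-k_\infty|\le\rho$ and equal to $1$ near $k_\infty$. Take another cutoff $\tilde\varphi$, supported in $|k-k_\infty|\le2\rho$ and equal to $1$ near $\operatorname{supp}\varphi$. Set $\Pi(k)=(\varphi\,p_j\ell_j^T)(|k|)$, and use Fourier multipliers to define

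$$
w_c=\Pi(-i\partial_y)w,\qquad w_s=w-w_c,\qquad \eta A_je^{ik_jy}=2(\varphi\,\ell_j^T)(-i\partial_y)w .
$$

Then

$$
w_c=\operatorname{Re}\big[(\tilde\varphi\,p_j)(-i\partial_y)(\eta A_je^{ik_jy})\big]. \tag{12}
$$

If $\lambda(\theta_\infty)<0$, we set $\Pi=0$, $w_c=0$ and $A_j=0$.

Let $K^s_t$ be the convolution kernel with symbol $e^{tM(k)}(I-\Pi(k))$. Let $K^c_t$ be the kernel with symbol $\xi\mapsto(\tilde\varphi\,e^{t\nu_j})(k_j+\xi)$. For every $N$,

$$
\int\big(|K_t^s|+\min(1,t)^{1/2}|\partial_yK_t^s|\big)\langle y\rangle^N\,dy\le C_Ne^{-ct}, \tag{13}
$$

$$
\int|\partial_y^iK_t^c|\,\big\langle y/\sqrt{1+t}\big\rangle^N\,dy\le C_N(1+t)^{-i/2}e^{\lambda_jt},\qquad i=0,1. \tag{14}
$$

For $t\le1$, (13) follows from the Gaussian bounds for a constant-coefficient parabolic system. For $t\ge1$, it holds because the symbol and each of its $k$-derivatives are $O(e^{-ct(1+k^2)})$. Here we use that the factor $I-\Pi$ removes the only part of the spectrum near the imaginary axis. For (14), substitute $\xi=\xi'/\sqrt{1+t}$. The symbols, divided by $e^{\lambda_jt}$, then form a bounded set of Schwartz functions of $\xi'$. Since $\eta\sqrt{1+t}\le C$, convolution with either kernel respects the weights in $O_*$.

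*Step 3: bounds.* Duhamel's formula and (13) give

$$
w_s,\ \partial_yw_s=O_*(\eta e^{-ct}+\eta^2). \tag{15}
$$

The amplitude satisfies

$$
\partial_TA_j=\eta^{-2}(\tilde\varphi\nu_j)(k_j-i\eta\partial_X)A_j+H_j,\qquad H_j=2\eta^{-3}e^{-ik_jy}(\varphi\,\ell_j^T)(-i\partial_y)\mathcal N. \tag{16}
$$

The Fourier transform of $N_2(w_c,w_c)$ is supported within $2\rho$ of $\{0,\pm2k_\infty\}$. This set misses $\operatorname{supp}\varphi$, so the term does not contribute to $H_j$. The remaining quadratic terms are $2N_2(w_c,w_s)+N_2(w_s,w_s)$. They contain at most one derivative of $w_s$, once the outer derivative is moved onto the multiplier. Hence (11) and (15) give

$$
H_j=O_*(1+\eta^{-1}e^{-ct}),\qquad \int_0^T|H_j|\,dT'=O_*(T+\eta). \tag{17}
$$

Apply Duhamel's formula to $w_s$ and $A_j$, and use (12)–(14). We obtain

$$
w(t)=e^{tL}w(0)+O_*\big(\eta(T+\eta)\big),
$$

with $e^{tL}$ uniformly bounded on $L^\infty$ for the times considered. This proves (a).

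If $r_j=\lambda_j/\eta^2\to-\infty$, the same formula gives $A_j=O_*(e^{r_jT}+|r_j|^{-1}+\eta)$. Together with (15), this proves (b).

*Step 4: compactness.* Now let $r_j$ be bounded. The functions $\eta^{-2}(\theta_j(X/\eta)-\theta_j(0))$ are uniformly Lipschitz, so we may assume that they converge locally uniformly. This gives the limit $r$.

Fix $T_1>0$. For $T\ge T_1/2$, both $A_j$ and $H_j$ are $O_*(1)$. Starting Duhamel's formula at $T_1/2$ and using (14) with $i=1$, we get $\partial_XA_j=O_*(1)$ for $T\ge T_1$. For $\psi\in C_c^\infty(\mathbb R)$, (16) gives

$$
\frac{d}{dT}\int A_j\psi\,dX=\int A_j\psi_j\,dX+\int H_j\psi\,dX, \tag{18}
$$

where $\psi_j=\eta^{-2}(\tilde\varphi\nu_j)(k_j+i\eta\partial_X)\psi\to r(0)\psi+\kappa\psi''$ in the Schwartz space.

The right side of (18) is bounded for $T\ge T_1$. Taking $\psi$ to be a mollifier and using the bound on $\partial_XA_j$, we see that the $A_j$ are locally equicontinuous in $(X,T)$. So a subsequence converges locally uniformly on $\mathbb R\times(0,\tau]$ to some $A$. The bound on $\partial_XA_j$, with (12) and (15), gives (9).

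*Step 5: the limit of $H_j$.* Take points $(y_j,t_j)$ whose rescaled coordinates converge to $(X,T)$, with $T>0$. Pass to a subsequence along which $e^{ik_jy_j}\to e^{i\omega}$, and translate these points to the origin. By (9), $w/\eta$ and $w_c/\eta$ converge, locally uniformly for $y\in\mathbb R$ and $t\le0$, to

$$
\tilde w_1=\operatorname{Re}\big(A(X,T)e^{i\omega}e^{ik_\infty y}\big)\,p .
$$

By (8), two $y$-derivatives also converge. Thus $\mathcal N/\eta^2\to N_2(\tilde w_1,\tilde w_1)$, with a polynomial majorant. Dominated convergence and (13) show that $w_s/\eta^2$ converges, with one derivative, to

$$
\tilde w_2=\int_0^\infty K_t^s*N_2(\tilde w_1,\tilde w_1)\,dt=-L^{-1}N_2(\tilde w_1,\tilde w_1).
$$

The last equality holds because $\Pi$ vanishes at the wavenumbers $0$ and $\pm2k_\infty$.

By (4), the terms $2N_2(w_c,w_s)+N_3(w,w,w)$ therefore contribute $-\gamma|A|^2A$ to the limit of $H_j$. The term $N_2(w_s,w_s)$ contributes nothing. Since $\nu_j'(k_j)=0$, perturbation theory for a simple eigenvalue gives

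$$
\lambda(\theta)-\lambda_j=\ell_j^T\big(M(k_j,\theta)-M(k_j,\theta_j(0))\big)p_j+O(|\theta-\theta_j(0)|^2),
$$

with the eigenvectors evaluated at $k_j$. So $\mathcal Vw$ contributes $(r(X)-r(0))A$.

These limits do not depend on the subsequence. Hence $H_j\to(r-r(0))A-\gamma|A|^2A$ locally uniformly. By (18), $A$ solves (10) weakly, and then classically up to $T=\tau$. This proves (c).

In case (d), $A_j(\cdot,0)\to A_0$ locally uniformly. By (17) and (18), $|\int(A(\cdot,T)-A_0)\psi|\le C_\psi T$. Since $|A|\le C\langle X\rangle^{1/2}$, the heat kernel representation of (10) applies and gives continuity at $T=0$. ∎

### 3.2. Admissible Amplitudes

**Proposition 2.** *Let $\tilde Q>0$ solve $\kappa\tilde Q''+r\tilde Q-\gamma\tilde Q^3=0$ on $\mathbb R$. Then every ancient solution of (10) satisfies $|A|\le\tilde Q$.*

*Proof.* Let $z=(|A|-\tilde Q)_+$. Kato's inequality gives, in the weak sense,

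$$
z_T\le\kappa z_{XX}+(r-\gamma\tilde Q^2)z-\gamma z^3 .
$$

For compactly supported $g$, the equation for $\tilde Q$ gives

$$
\int\big(\kappa g_X^2-(r-\gamma\tilde Q^2)g^2\big)=\kappa\int\tilde Q^2\,(g/\tilde Q)_X^2\ge0 .
$$

Let $\zeta=\psi(X/R)^2$, with $\psi$ a cutoff equal to $1$ on $[-1,1]$, and let $E=\int\zeta^2z^2$. Test the inequality for $z$ with $\zeta^2z$, and take $g=\zeta z$. Since $\zeta_X^2\le C\zeta/R^2$, the Young and Cauchy–Schwarz inequalities give

$$
\tfrac12E'\le\kappa\int\zeta_X^2z^2-\gamma\int\zeta^2z^4\le CR^{-3}-cR^{-1}E^2 .
$$

A nonnegative function satisfying this inequality for all $T\le0$ obeys $E\le C/R$. Letting $R\to\infty$ gives $z=0$. ∎

## 4. Derivation of Theorems 2.3–2.5

### 4.1. The Uniform Bound

Let $\mathcal S_\delta=\mathcal S(1,\{|\mathbf u-\mathbf u^*(\theta)|\le\delta\})$. The following proposition contains Theorem 2.3(i).

**Proposition 3.** *Estimate (6) holds, including for $\varepsilon=0$, in every class with the Liouville property. It also holds in $\mathcal S_{\delta_*}$ for some $\delta_*\in(0,1)$.*

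*Proof.* For any positive $d\ge\|w_0\|$, put

$$
\mu(y,t)^2=\lambda_+(\theta(\varepsilon y))+\varepsilon^{2/3}+(t+d^{-2})^{-1}.
$$

It suffices to prove that $|w|\le C\mu$. If this fails, there are solutions $w_j$ on compact time intervals with $\sup|w_j|/\mu_j\to\infty$. They lie in the given class in the first case, and in $\mathcal S_{1/j}$ in the second.

Choose a point at which $|w_j|/\mu_j$ is at least $1-1/j$ times its supremum. Translate $y$ so that this point is $(0,t_j)$, and set

$$
\eta_j=|w_j(0,t_j)|,\qquad m_j=\mu_j(0,t_j)=o(\eta_j).
$$

The $\eta_j$ are bounded, so $m_j\to0$. Moreover,

$$
\varepsilon_j=o(\eta_j^3),\qquad \lambda_+(\theta_j(0))=o(\eta_j^2),\qquad \eta_j^2(t_j+d_j^{-2})\to\infty. \tag{19}
$$

We claim that $\eta_j\to0$. This is immediate in the second case. In the first, suppose that $\eta_j\ge c$ along a subsequence. If $t_j\to\infty$, the translates of $w_j$ converge to a nonzero ancient frozen solution with $\lambda(\theta)\le0$. This contradicts the Liouville property. If $t_j$ stays bounded, then $d_j\to0$, and the limit is a nonzero frozen solution with zero initial data. This is also impossible.

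Next we bound $w_j$ near the chosen point. By (5), and since $\varepsilon_j\le m_j^3$,

$$
\lambda_+(\theta_j(y))\le\lambda_+(\theta_j(0))+Cm_j^3|y| .
$$

By (19), $t+d_j^{-2}=(1+o(1))(t_j+d_j^{-2})$ whenever $0\le t_j-t\le2\eta_j^{-2}$. For these $t$, the choice of the point therefore gives

$$
|w_j(y,t)|\le\eta_j\big(1+o(1)\langle\eta_jy\rangle\big)^{1/2}. \tag{20}
$$

If $t_j\le\eta_j^{-2}+4$, then (19) also gives $d_j=o(\eta_j)$. Consequently (3) shows that (8) holds for $\max(0,t_j-\eta_j^{-2})\le t\le t_j$.

If $\eta_j^2t_j\to0$ along a subsequence, Proposition 1(a) gives $\eta_j\le Cd_j+o(\eta_j)=o(\eta_j)$, a contradiction.

Otherwise $\eta_j^2t_j\ge\tau$ for some $\tau\in(0,1]$, and we apply Proposition 1 on $[t_j-\tau\eta_j^{-2},t_j]$. Case (b) contradicts $|w_j(0,t_j)|=\eta_j$. In case (c), (19) shows that $r$ is a nonpositive constant. The factor $e^{ik_jy}$ takes every phase in intervals of $X$ whose length tends to zero, so (9) and (20) give $|A|\le1$. Also $|A(0,\tau)|=1$, by the definition of $\eta_j$.

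Thus $|A|^2$ has a maximum at $(0,\tau)$, where $\partial_T|A|^2\ge0$ and $\partial_X^2|A|^2\le0$. But (10) gives

$$
\partial_T|A|^2\le\kappa\,\partial_X^2|A|^2-2\gamma|A|^4<0
$$

at that point. This contradiction completes the proof. ∎

*Proof of Theorem 2.4.* Take $\mathcal S_*=\mathcal S_{\delta_*}$. Let $w\in\mathcal S_*$ be an ancient frozen solution with $\lambda(\theta)\le0$. Applying (6) from initial times tending to $-\infty$ gives $w=0$. So $\mathcal S_*$ has the Liouville property.

Problem (1) has a local classical solution, which continues as long as it stays bounded in $C^1$ and within a compact set on which $D$ is parabolic [19]. By Schauder theory, the function

$$
Z(t)=\sup_y\big(|w|+|w_y|+|w_{yy}|+|w_t|\big)
$$

is continuous, and $Z(0)\le C\delta$. As long as $Z\le\delta_*$, the solution lies in $\mathcal S_*$, so (6) and (3) give $Z\le C\delta^{1/3}$. For small $\delta$ this is less than $\delta_*/2$. Hence $Z$ never reaches $\delta_*$, and the solution is global. ∎

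### 4.2. The Stable Region and Its Edge

*Proof of Theorem 2.3(ii).* We may assume that $\varepsilon$ is small. For $i=1,\dots,4$, let

$$
\Sigma_i=\big\{(y,t):\lambda(\theta(\varepsilon y))\le-i\rho/4,\ \ t\ge i\varepsilon^{-2/3}/4\big\},\qquad b_i=\varepsilon^2+\sup_{\Sigma_i}|w| .
$$

By (6), $b_1\le C\varepsilon^{1/3}$. Let $(y_0,t_0)\in\Sigma_{i+1}$. By uniform continuity of $\lambda$, the set $\Sigma_i$ contains the rectangle $|y-y_0|\le2c/\varepsilon$, $0\le t_0-t\le2c\varepsilon^{-2/3}$, for some $c=c(\rho)$.

Freeze $L$ at $y_0$. On the rectangle of half this size, (3) gives

$$
|w_t-Lw|\le C\big(b_i^2+\varepsilon\langle y-y_0\rangle b_i+\varepsilon^2\big),
$$

and elsewhere $|w_t-Lw|\le C$. Apply Duhamel's formula from time $t_0-c\varepsilon^{-2/3}$. Estimate (13) holds with $\Pi=0$, uniformly for $\lambda(\theta)\le-\rho/4$. It shows that the initial term, and the contribution from outside the smaller rectangle, are $O(\varepsilon^2)$. Hence

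$$
b_{i+1}\le C(b_i^2+\varepsilon b_i+\varepsilon^2).
$$

Successively, $b_2\le C\varepsilon^{2/3}$, $b_3\le C\varepsilon^{4/3}$ and $b_4\le C\varepsilon^2$. ∎

*Proof of Theorem 2.3(iii) and (iv).* For (iii), centre $y$ at $x_0$ and take $\eta=\varepsilon^{1/3}$. By (6), (5) and (3), condition (8) holds on $[t-\tau\eta^{-2},t]$ for every fixed $\tau$, far enough along the sequence. Apply Proposition 1(c) for $\tau=1,2,\dots$ and take a diagonal subsequence. We obtain an ancient solution $A$ of (10) with $r(X)=sX$. Proposition 2 gives $|A|\le Q$. Since every subsequence has such a further subsequence, (9) proves (iii).

For (iv), centre $y$ at $x$ and take $\eta=\lambda(x)^{1/2}$. The same argument applies, with $r\equiv1$ and $\tilde Q=\gamma^{-1/2}$. ∎

### 4.3. Attainment of the Bounds

*Proof of Theorem 2.5(i).* Centre $y$ at $x_0$, freeze $L$ there, and write $\lambda=\lambda(x_0)$. Choose $k\ge0$ and a unit eigenvector $p_0\in\mathbb C^n$ of $M(k)$ whose eigenvalue $\nu_0$ has real part $\lambda$. After multiplying $p_0$ by a phase, we may assume that $|\operatorname{Re}(e^{\nu_0t_\delta}p_0)|\ge2^{-1/2}e^{\lambda t_\delta}$. Take

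$$
w_0=\delta\,\psi(x)\cos(ky)\operatorname{Re}p_0,
$$

where $\psi\in C_c^\infty(0,1)$ equals $1$ near $x_0$.

As $\varepsilon\to0$, every subsequential limit $w$ is a frozen solution in the class, with data $\delta\cos(ky)\operatorname{Re}p_0$. The linearized solution with these data is $z=\delta\cos(ky)\operatorname{Re}(e^{\nu_0t}p_0)$. Estimate (13), with $\Pi=0$ and $L$ replaced by $L-\frac32\lambda$, gives $\|e^{tL}\|_{L^\infty\to L^\infty}\le Ce^{3\lambda t/2}$.

As long as $|w|\le2\delta e^{\lambda t}$, (3) gives $|w_t-Lw|\le C\delta^2e^{2\lambda t}$. Duhamel's formula then yields

$$
|w-z|\le C_1\delta^2e^{2\lambda t}.
$$

Choose $c=1/(10C_1)$. Up to time $t_\delta$, the right side is at most $\frac15\delta e^{\lambda t}$, so the assumed bound on $w$ persists. At $t_\delta$ we obtain $|w(0,t_\delta)|\ge2c\,(2^{-1/2}-\frac15)>c$. ∎

*Proof of Theorem 2.5(ii).* Take $\eta=\varepsilon^{1/3}$. Since $\|w_0\|\le C\eta$, estimates (6) and (3) give (8) for all $t\ge0$. By Proposition 1(c) and (d), every limit $A$ solves (10) for $T\ge0$ with $r=sX$ and $A(\cdot,0)=A_0$. It also satisfies $|A|\le C\langle X\rangle^{1/2}$.

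Such a solution is unique. Indeed, the modulus of the difference of two solutions has polynomial growth, vanishes initially, and is a subsolution of $z_T=\kappa z_{XX}+sXz$. Hence the whole family converges, and $A$ is real and positive for $T>0$.

It remains to show that $A(\cdot,T)\to Q$ locally uniformly. Every limit of time translates of $A$ is an ancient solution, so $\limsup_{T\to\infty}A\le Q$ by Proposition 2.

For the lower bound, take an interval of length $\pi$ on which $sX\ge\kappa+1$. A small multiple of its first Dirichlet eigenfunction, extended by zero, is a stationary subsolution lying below both $A(\cdot,1)$ and $Q$. The solution starting from it increases to a positive steady state $\tilde Q\le Q$. Applying Proposition 2 to the ancient solution $Q$ gives $Q\le\tilde Q$. By comparison, $\liminf_{T\to\infty}A\ge Q$. ∎

## 5. Chemotaxis Far from Onset

We prove Theorem 2.6 by checking in turn supercriticality, uniform bounds and the Liouville property. We then turn to higher dimensions.

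### 5.1. The Turing Point

For frozen coefficients, put $U=u/K$, $V=v/(hK)$ and $\sigma=\chi hK$. Then

$$
U_t=U_{yy}-\sigma(UV_y)_y+U(1-U),\qquad V_t=V_{yy}+U-V. \tag{21}
$$

The eigenvalues of $M(k)$ are $-1-k^2\pm k\sqrt\sigma$, so $\lambda=\sigma/4-1$. At $\sigma=4$ they are $-(k\mp1)^2$. Thus (H1) holds with $k_c=\kappa=1$.

In the variables $(U,V)$ at $\sigma=4$, take $w_1=(2,1)^T\cos y$ and $\ell=\frac14(1,2)^T$. The nonlinearity appears only in the first equation, and equals $-4((U-1)V_y)_y-(U-1)^2$. On $w_1$ it gives $-2+6\cos2y$. Hence

$$
w_2=(-2,-2)^T+\big(\tfrac{10}3,\tfrac23\big)^T\cos2y .
$$

The coefficient of $\cos y$ at third order is $-\frac{28}3+\frac43=-8$. So the Landau coefficient is $2$ in this normalization. In the original variables,

$$
p=\frac{(2,h)^T}{\sqrt{4+h^2}},\qquad \gamma=\frac{2}{K^2(4+h^2)}>0,
$$

which proves (H2).

### 5.2. Uniform Bounds

Boundedness and persistence for logistic chemotaxis models have been studied extensively; see [20] and its references. We need constants that are independent of $\varepsilon$, so we include a proof. We work in the variable $y$, and write $\|g\|_{L^q_{ul}}=\sup_{y_0}\|g\|_{L^q(y_0,y_0+1)}$.

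**Proposition 4.** *Every solution of (7) with $u(\cdot,0)>0$ is global. There is a class, with $u\ge c>0$ on $\mathcal K$, that contains every such solution after a finite time. It also contains from $t=0$ all solutions with $\|w_0\|\le\frac12\min K$.*

*Proof.* The maximum principle gives $u>0$. Each upper bound below holds for all time with a constant depending only on a bound for $\|w_0\|$. For large time, it holds with a constant independent of the data.

Let $\varrho=e^{-\alpha\langle y-y_0\rangle}$ with $\alpha\le1$, so that $|\varrho'|\le\alpha\varrho$ and $|\varrho''|\le2\alpha\varrho$. For $F=\int\varrho\,(u+bv^2)$, integration by parts gives

$$
F'\le\int\varrho\Big((1+2\alpha)u-\frac{u^2}{K}+\alpha\chi u|v_y|-2bv_y^2+2bhuv-2b(1-\alpha)v^2\Big).
$$

Choose $b$ small, and then $\alpha$ small. Young's inequality gives $F'\le-F+C$. So $u$ is bounded in $L^1_{ul}$, and $v$ is bounded in $L^2_{ul}$.

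For $t\le1$, the operator $\partial_ye^{t\partial_y^2}$ has norm $O(t^{-15/16})$ from $L^1_{ul}$ to $L^8_{ul}$. The equation for $v$ therefore bounds $v_y$ in $L^8_{ul}$. The same operator has norm $O(1+t^{-5/8})$ from $L^4_{ul}$ to $L^\infty$, for all $t>0$. Since $u(2-u/K)\le K$, Duhamel's formula for $\partial_y^2-1$ gives

$$
\|u(t)\|_\infty\le e^{-t}\|u(0)\|_\infty+\max K+C\int_0^te^{-(t-t')}\big(1+(t-t')^{-5/8}\big)\|uv_y(t')\|_{L^4_{ul}}\,dt' .
$$

Moreover,

$$
\|uv_y\|_{L^4_{ul}}\le\|u\|_\infty^{7/8}\|u\|_{L^1_{ul}}^{1/8}\|v_y\|_{L^8_{ul}} .
$$

The exponent $7/8$ is less than one, so $u$ is bounded. Heat kernel estimates now bound $v$ and $v_y$, and show that $u$ is Hölder continuous. Schauder estimates, applied first to $v$ and then to $u$, bound both in $C^{5/2,\,5/4}$. In particular the solution is global.

For the lower bound, we claim that there are $c_0,\tau>0$ with the following property. If the upper bounds hold on $[t-\tau,t]$ and $u(y,t)\le c_0$, then $|(\chi v_y)_y|\le\frac14$ at $(y,t)$.

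If not, a sequence of translates converges in $C^{2,1}_{loc}$ to a bounded ancient solution, with Lipschitz coefficients, such that $u\ge0$ and $u(0,0)=0$. The strong maximum principle gives $u\equiv0$. Then $v$ is a bounded ancient solution of $v_t=v_{yy}-v$, so $v\equiv0$. Thus $(\chi v_y)_y\to0$ along the sequence, a contradiction.

Take $c_0\le\frac14\min K$. At a spatial minimum of $u$,

$$
u_t\ge u\big(1-u/K-(\chi v_y)_y\big).
$$

So $\min u$ decays at most exponentially at first. Once the claim applies, $\min u$ grows at rate at least $\frac12$ whenever it is below $c_0$. This gives both lower bounds. Finally, the diffusion matrix of (7) is triangular with unit diagonal, so it is parabolic. ∎

### 5.3. The Liouville Property

The entropy used below is standard in chemotaxis [21]. The new difficulty is the endpoint $\sigma=4$, where its dissipation degenerates. We handle this by counting dissipation in large space-time boxes, in the spirit of Gallay and Slijepčević [22].

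**Proposition 5.** *The class in Proposition 4 has the Liouville property.*

*Proof.* Fix $\theta$ with $\sigma\le4$, and let $w$ be an ancient frozen solution in the class. From (21), $e_t=\Phi_y-G$, where

$$
\begin{aligned}
e&=U-1-\log U+\tfrac\sigma2(V-1)^2\ge0,\\
\Phi&=(U-1)(U_y/U-\sigma V_y)+\sigma(V-1)V_y,\\
G&=\big(U_y/U-\tfrac\sigma2V_y\big)^2+\big(U-1-\tfrac\sigma2(V-1)\big)^2+\sigma\big(1-\tfrac\sigma4\big)\big(V_y^2+(V-1)^2\big).
\end{aligned}
$$

*Step 1: any deviation costs dissipation.* If $G=0$ on a rectangle, then $U=V=1$ there. This is clear for $\sigma<4$. For $\sigma=4$ we have $U-1=2(V-1)$ and $U_y/U=2V_y=U_y$. Hence $((U-1)^2)_y=0$, so $U$ and $V$ depend only on $t$. Then (21) gives $U(1-U)=U_t=2V_t=U-1$, which forces $U=1$.

By compactness, for each $\delta>0$ there is $g_\delta>0$ such that

$$
\sup_{P_1(y,t)}(|w|+|w_y|)\ge\delta\quad\Longrightarrow\quad\iint_{P_1(y,t)}G\ge g_\delta. \tag{22}
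$$

*Step 2: a lower bound.* By Theorem 2.4 and (3), there is $\delta_1>0$ such that ancient solutions in the class with $|w|\le\delta_1$ vanish. We claim that there is $R_0$ with the following property. If $|w(y,t)|\ge\delta_1$, then $|w(y',t')|\ge\delta_1$ at some point with $|y-y'|\le R_0$ and $1\le t-t'\le R_0$.

Otherwise a limit of translates satisfies $|w|\le\delta_1$ for $t\le-1$ and $|w(0,0)|\ge\delta_1$. Such a solution vanishes for $t\le-1$, and hence for $t\le0$, a contradiction.

Suppose that $w\not\equiv0$. After a translation, $|w(0,0)|\ge\delta_1$. Iterating the claim produces a backward chain of such points, whose rectangles $P_1$ do not overlap. With $\mathcal B_T=[-T,T]\times[-T,0]$, (22) gives

$$
\iint_{\mathcal B_T}G\ge cT\quad\text{for large }T. \tag{23}
$$

*Step 3: an upper bound.* Multiply $e_t=\Phi_y-G$ by $\zeta(y/T,t/T)$, where $\zeta\ge0$ is smooth, equals $1$ on $\mathcal B_1$, and is supported in $(-2,2)\times(-2,0]$. The boundary term at $t=0$ has a favourable sign, so

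$$
\iint_{\mathcal B_T}G\le\frac CT\iint_{\mathcal B_{2T}}(e+|\Phi|). \tag{24}
$$

Since $e$ and $\Phi$ are bounded, this first gives $\iint_{\mathcal B_T}G\le CT$ for all large $T$.

Now cover $\mathcal B_{2T}$ by nonoverlapping rectangles $P_1$. By (22) and the last bound, at most $C_\delta T$ of them contain a point where $|w|+|w_y|\ge\delta$. On the others, $e+|\Phi|\le C\delta^2$. Returning to (24), we find

$$
\iint_{\mathcal B_T}G\le C\delta^2T+C_\delta .
$$

For small $\delta$ and large $T$, this contradicts (23). ∎

Section 5.1 and Propositions 4 and 5 prove Theorem 2.6. At a simple edge, the resulting envelope for $|u-K|$ is explicit. With $s=\frac14(\chi hK)'(x_0)$, it is

$$
2K(x_0)\,|s\varepsilon|^{1/3}\,q\big(-s^{1/3}\varepsilon^{-2/3}(x-x_0)\big).
$$

### 5.4. Higher Dimensions

A localized form of the same entropy gives confinement in any dimension, in an averaged sense.

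**Theorem 5.1.** *Let $\Omega\subset\mathbb R^N$ be smooth and bounded, and let $\chi,h,K\in C^1(\overline\Omega)$ be positive. Let $(u,v)$, with $u>0$, be a global classical solution of*

$$
u_t=\varepsilon^2\nabla\cdot(\nabla u-\chi u\nabla v)+u(1-u/K),\qquad v_t=\varepsilon^2\Delta v+hu-v
$$

*with Neumann conditions. For every compact $\Omega'\subset\{x\in\overline\Omega:\chi hK<4\}$,*

$$
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_{\Omega'}\big((u-K)^2+(v-hK)^2\big)\le C\varepsilon^2,
$$

*where $C$ is independent of $\varepsilon$ and of the solution.*

*Proof.* Put $a=u-K$, $b=v-hK$, $Y=\varepsilon\nabla u/u$, $W=\varepsilon\nabla v$ and $\omega=\chi/h$. Let $\zeta\ge0$ be a smooth cutoff, equal to $1$ on $\Omega'$ and supported where $\chi hK<4$. Define

$$
E=\int_\Omega\zeta^2\big(a-K\log(u/K)+\tfrac12\omega b^2\big)\ge0 .
$$

Integration by parts gives

$$
\begin{aligned}
E'={}&-\int\zeta^2\big(K|Y|^2-\chi K\,Y\cdot W+\omega|W|^2\big)-\int\zeta^2\big(a^2/K-\chi ab+\omega b^2\big)\\
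&+\varepsilon\int(\zeta^2\nabla K-2a\zeta\nabla\zeta)\cdot(Y-\chi W)+\varepsilon\int\big(\omega\zeta^2\nabla(hK)-b\nabla(\omega\zeta^2)\big)\cdot W .
\end{aligned}
$$

Each quadratic form on the first line is positive definite exactly when $\chi hK<4$. The second line is at most $C\varepsilon\int\zeta(1+|a|+|b|)(|Y|+|W|)$. Hence

$$
E'+c\int\zeta^2(a^2+b^2)\le C\varepsilon^2\int(1+u^2+v^2).
$$

We also have $\frac d{dt}\int u\le C-c\int u^2$ and $\frac d{dt}\int v^2\le C\int u^2-\int v^2$. These bound the long-time averages of $\int u^2$ and $\int v^2$, independently of $\varepsilon$ and of the solution. Averaging the inequality for $E$ in time completes the proof. ∎

## 6. Discussion

Under our hypotheses, the local Turing conditions of [3] govern the nonlinear problem. Patterns of order-one amplitude can grow from arbitrarily small data at every interior point of $\mathcal T_0$. Outside $\mathcal T_0$, the deviation from the background becomes small and stays small for all time. The upper bounds do not distinguish steady, drifting and irregular patterns. They therefore account for the confinement of the moving spikes seen in [3], whenever the hypotheses hold. The abrupt cutoff of the WKB modes is replaced by a layer of width $\varepsilon^{2/3}$ and height $\varepsilon^{1/3}$, whose optimal envelope depends only on $\kappa$, $\gamma$ and $\lambda'(x_0)$.

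The results have three limitations. First, far from onset a general model needs a priori bounds and the Liouville property. We have verified these only for (7). Some condition of this kind is necessary, since (6) with $\varepsilon=0$ implies the Liouville property. It would be useful to decide it for the Schnakenberg and Shigesada–Kawasaki–Teramoto examples of [3].

Second, the lower bounds in Theorem 2.5 take $\varepsilon\to0$ before the long-time limit. They show that the upper bounds are optimal. They do not show that a given pattern persists forever at fixed $\varepsilon$, nor whether it is stationary.

Third, the pointwise theory is one-dimensional. In the plane, three critical wave vectors can resonate through the quadratic terms, so the cancellation in Step 3 of Proposition 1 is lost. Theorem 5.1 shows that confinement can nevertheless survive. Finding a general criterion in higher dimensions remains open.

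## References

1. A. M. Turing, The chemical basis of morphogenesis, *Phil. Trans. R. Soc. B* 237 (1952), 37–72.
2. A. L. Krause, V. Klika, T. E. Woolley and E. A. Gaffney, From one pattern into another: analysis of Turing patterns in heterogeneous domains via WKBJ, *J. R. Soc. Interface* 17 (2020); arXiv:1908.07219.
3. E. A. Gaffney, A. L. Krause, P. K. Maini and C. Wang, Spatial heterogeneity localizes Turing patterns in reaction-cross-diffusion systems, arXiv:2210.10155.
4. J. Kováč and V. Klika, WKBJ approximation for linearly coupled systems: asymptotics of reaction-diffusion systems, arXiv:2104.09593.
5. A. L. Krause, V. Klika, E. Villar-Sepúlveda, A. R. Champneys and E. A. Gaffney, Pattern localisation in the Swift–Hohenberg equation via slowly varying spatial heterogeneity, arXiv:2409.13043.
6. V. Klika, M. P. Dalwadi, A. L. Krause and E. A. Gaffney, Integral asymptotics, coalescing saddles, and multiple-scales analysis of a generalised Swift–Hohenberg equation, arXiv:2503.23069.
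7. I. C. Walton, On the onset of Rayleigh–Bénard convection in a fluid layer of slowly increasing depth, *Stud. Appl. Math.* 67 (1982).
8. L. Kramer, E. Ben-Jacob, H. Brand and M. C. Cross, Wavelength selection in systems far from equilibrium, *Phys. Rev. Lett.* 49 (1982), 1891–1894.
9. M. P. Dalwadi and P. Pearce, Universal dynamics of biological pattern formation in spatio-temporal morphogen variations, *Proc. R. Soc. A* 479 (2023).
10. R. Goh, T. J. Kaper, A. Scheel and T. Vo, Fronts in the wake of a parameter ramp: slow passage through pitchfork and fold bifurcations, *SIAM J. Appl. Dyn. Syst.* 22 (2023).
11. W. Eckhaus, The Ginzburg–Landau manifold is an attractor, *J. Nonlinear Sci.* 3 (1993), 329–348.
12. G. Schneider, Error estimates for the Ginzburg–Landau approximation, *Z. Angew. Math. Phys.* 45 (1994), 433–457.
13. G. Schneider, Global existence via Ginzburg–Landau formalism and pseudo-orbits of Ginzburg–Landau approximations, *Comm. Math. Phys.* 164 (1994), 157–179.
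14. T. Belin and G. Schneider, On the Ginzburg–Landau approximation for quasilinear pattern forming reaction-diffusion-advection systems, arXiv:2601.16145.
15. T. Belin and G. Schneider, A Ginzburg–Landau approximation theorem for quasilinear pattern-forming systems in uniformly local Sobolev spaces, arXiv:2608.19035.
16. P. Poláčik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, *Indiana Univ. Math. J.* 56 (2007), 879–908.
17. V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, *Proc. Steklov Inst. Math.* 83 (1965).
18. S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation, *Arch. Rational Mech. Anal.* 73 (1980), 31–51.
19. H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in *Function Spaces, Differential Operators and Nonlinear Analysis*, Teubner, 1993, 9–126.
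20. W. Shen and S. Xue, Persistence and convergence in parabolic-parabolic chemotaxis system with logistic source on $\mathbb R^N$, arXiv:2103.04265.
21. X. Bai and M. Winkler, Equilibration in a fully parabolic two-species chemotaxis system with competitive kinetics, *Indiana Univ. Math. J.* 65 (2016), 553–583.
22. T. Gallay and S. Slijepčević, Energy flow in formally gradient partial differential equations on unbounded domains, *J. Dynam. Differential Equations* 13 (2001), 757–789.
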